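\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\sm}{\setminus}
\newcommand{\se}{\subseteq}
\newcommand{\ct}{^\complement}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\cl}[1]{\overline{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem{oque}[thm]{Open Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\title{\scshape Windings and the matroids of a locally finite graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a question of Bowler and Carmesin, we characterise for every locally finite graph $G$ all matroids, tame or wild, whose circuits are topological circles of $G$ and whose cocircuits are bonds of $G$. Each of them is determined by the set of windings it uses, where a winding is a class of the equivalence relation that disjointness generates on the rays of an end.

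If $G$ has countably many ends then every set of windings occurs. If these ends are also thin, then no other matroid has the finite circuits and finite cocircuits of $G$.
\end{abstract}

\section{Introduction}

A finite graph has only one cycle matroid, but an infinite graph can have many. Let $G$ be a connected locally finite graph, and let $|G|$ be its compactification by ends. At one extreme lies the finite cycle matroid $M_{FC}(G)$, whose circuits are the finite cycles and whose cocircuits are all the bonds. At the other lies $M_C(G)$, whose circuits are the edge sets of all circles in $|G|$ and whose cocircuits are the finite bonds~\cite{BD}. Between them lie the \emph{$\Psi$-matroids}. For a set $\Psi$ of ends, one admits the circles all of whose ends are in $\Psi$, and the bonds with no end of $\Psi$ in their closure. These systems go back to Diestel and Pott~\cite{DP}, and they are matroids whenever $\Psi$ is Borel~\cite{BCdet}.

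Bowler and Carmesin~\cite{BC} call a matroid on $E(G)$ a \emph{$G$-matroid} if each of its circuits is a circle of $|G|$ and each of its cocircuits is a bond of $G$. The starting point of their paper is the following question.

\begin{que}[{\cite[Question 1.1]{BC}}]\label{question}
What are the $G$-matroids of a locally finite graph $G$?
\end{que}

They answered it for \emph{tame} matroids, those in which every circuit meets every cocircuit in a finite set: the tame $G$-matroids are the $\Psi$-matroids. They also exhibited a graph with a great many \emph{wild} (non-tame) $G$-matroids, and described the general problem as currently intractable.

The closest later work is due to Bowler, Carmesin and Postle~\cite{BCP}. They showed that any matroid can be rebuilt from the torsos of a tree-decomposition over its 2-separations, together with local information at the ends of the tree. Their theorem also covers matroids that do not come from graphs, but it says nothing about 3-connected matroids, such as those of the square grid. The next case, that of 3-separations along a ray, was posed as an open problem~\cite[Problem 2.2]{OP}.

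In this paper we answer Question~\ref{question} without assuming tameness. The information that a $G$-matroid carries at an end turns out to have a simple description in terms of rays. Call two rays \emph{parallel} if they belong to the same end and have disjoint tails. Discard the rays which are not parallel to any ray. On the remaining ones, parallelism generates an equivalence relation, whose classes we call the \emph{windings} of $G$. Each winding lies at one end, but an end may have many windings.

\begin{eg}
Let the vertices of $Q$ come in levels $L_1,L_2,\ldots$ of size two, with consecutive levels completely joined. Two disjoint rays eventually share out each level between them, so each determines a tail of the other. Thus the windings of $Q$ correspond to its double rays, taken up to finite symmetric difference. These are the classes that appear in \cite[Example 1.2]{BC}.

In the square grid, disjoint rays turn about the origin at the same rate. So spirals of different pitch lie in different windings; see Example~\ref{grid}.
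\end{eg}

We shall see that a circle has a well-defined winding at each of its ends. So does a bond at each end in its closure. Given a set $\Phi$ of windings, a \emph{$\Phi$-circle} is a circle all of whose windings are in $\Phi$, and a \emph{$\Phi\ct$-bond} is a bond none of whose windings is in $\Phi$. If these are the circuits and cocircuits of a matroid, we call it the \emph{$\Phi$-matroid} $M_\Phi(G)$.

\begin{thm}\label{main}
Let $G$ be a connected locally finite graph. Then the $G$-matroids are precisely the $\Phi$-matroids of $G$. Each $G$-matroid equals $M_\Phi(G)$ for just one set $\Phi$ of windings.
\end{thm}

The tame $G$-matroids are those which use either all or none of the windings at each end, so we recover the theorem of Bowler and Carmesin (Corollary~\ref{tame}). It also follows that every finite minor of a $G$-matroid is a minor of $M_{FC}(G)$ on the same set of edges (Corollary~\ref{minors}). For graphs, this settles a question from \cite[Section 6]{BC}, again without tameness.

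Not every set of ends gives a $\Psi$-matroid~\cite{BCdet}, so not every set of windings gives a $\Phi$-matroid. However, there is no such obstruction unless uncountably many ends are involved.

\begin{thm}\label{exist}
If the windings in $\Phi$ lie at only countably many ends, then $M_\Phi(G)$ exists. In particular, if $G$ has countably many ends then $\Phi\mapsto M_\Phi(G)$ is a bijection from the set of all sets of windings to the set of $G$-matroids.
\end{thm}

So for these graphs the $G$-matroids, ordered by inclusion of their sets of circuits, form a Boolean lattice whose atoms correspond to the windings. For graphs with uncountably many ends we do not determine exactly which sets $\Phi$ occur. Already for tame matroids, this is a question about determinacy of games~\cite{BCdet}.

Problem 2.2 of \cite{OP} asks, for one particular graph, about all matroids which merely have the same finite circuits and finite cocircuits as that graph. We answer this question for a large class of graphs. An end is \emph{thin} if it does not contain infinitely many disjoint rays.

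\begin{thm}\label{thin}
Let $G$ be a connected locally finite graph with countably many ends, all of them thin. Let $N$ be a matroid on $E(G)$ in which every finite cycle is a circuit and every finite bond is a cocircuit. Then $N=M_\Phi(G)$ for some set $\Phi$ of windings.
\end{thm}

Several ingredients come from earlier work. The idea of describing a wild matroid at an end by a union of equivalence classes is from \cite{BCP}. Rerouting a circuit along infinitely many disjoint paths is used in \cite[Section 5]{BC}, where it produces an infinite intersection with a cocircuit. We use it instead to show that all double rays of a winding behave alike. The auxiliary graph in the proof of Lemma~\ref{alpha} is Halin's ray graph~\cite{Halin}.

After collecting the necessary background in Section~\ref{prelims}, we define the windings of circles and bonds in Section~\ref{windings}. Theorems~\ref{main}, \ref{exist} and~\ref{thin} are proved in Sections~\ref{sec:main}, \ref{sec:exist} and~\ref{sec:thin} respectively. Section~\ref{outlook} lists the questions that remain.

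\section{Preliminaries}\label{prelims}

We follow \cite{Diestel} for graphs and \cite{axioms} for matroids.

\subsection{Infinite matroids}

In any matroid, a circuit and a cocircuit never meet in exactly one element. For $e\notin P$, either $P+e$ includes a circuit through $e$, or some cocircuit through $e$ avoids $P$. In the first case $P$ \emph{spans} $e$; it also spans its own elements. If $P$ spans every element of $P'$, then it spans everything that $P'$ spans. A \emph{scrawl} is a union of circuits.

\begin{lem}[{\cite[Lemmas 2.4 and 2.5]{BC}}]\label{scrawl}
The following statements and their duals hold in every matroid.
\begin{enumerate}
\item A set which meets no cocircuit in exactly one element is a scrawl.
\item Let $\Ccal$ and $\Dcal$ be families of subsets of the ground set with $|o\cap b|\neq1$ for all $o\in\Ccal$ and $b\in\Dcal$. Suppose that each circuit is a union of members of $\Ccal$, and each cocircuit is a union of members of $\Dcal$. Then each circuit is in $\Ccal$, and each member of $\Ccal$ is a scrawl.
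\end{enumerate}
\end{lem}

To construct matroids we use the orthogonality axioms.

\begin{thm}[{\cite[Section 4]{BCdet}}]\label{ortho}
Let $E$ be countable, and let each of $\Ccal$ and $\Dcal$ be an antichain of nonempty subsets of $E$. They are the sets of circuits and cocircuits of a matroid if and only if the following hold.
\begin{itemize}
\item[\rm(O1)] $|o\cap b|\neq 1$ whenever $o\in\Ccal$ and $b\in\Dcal$.
\item[\rm(O2)] If $e\in E$ and $P\se E-e$, then there is $o\in\Ccal$ with $e\in o\se P+e$, or there is $b\in\Dcal$ with $e\in b\se E\sm P$.
\item[\rm(O3)] If $e\in o\in\Ccal$ and $X\se E$, then among the $o'\in\Ccal$ with $e\in o'\se X\cup o$ there is one for which $o'\sm X$ is minimal.
\item[\rm(O3$^*$)] The statement {\rm(O3)} holds with $\Dcal$ in place of $\Ccal$.
\end{itemize}
\end{thm}

\subsection{Arcs and ends}

For the rest of the paper, $G=(V,E)$ is a connected locally finite graph with set of ends $\Omega$. Closures are taken in the compact metrisable space $|G|$. For $X\se V$ we write $\delta(X)$ for the set of edges with exactly one endvertex in $X$.

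A \emph{region} is a set $U\se V$ such that $G[U]$ is connected and $\delta(U)$ is finite. It is \emph{around} the end $\omega$ if $\omega\in\cl U$. The closure of a region is both open and closed in $V\cup\Omega$, and the closures of the regions around $\omega$ form a neighbourhood base of $\omega$ in that space.

The endpoints of our arcs will always be vertices or ends, and we allow a single vertex as a trivial arc. Every circle and every nontrivial arc is the closure of the union of its edges. We identify circles with their edge sets; no circle includes another. An arc is \emph{in} $P\se E$ if all its edges are in $P$. We write $pAq$ for the subarc of $A$ between $p$ and $q$. We regard a ray, together with its end, as an arc. Similarly, we regard a double ray with both tails in one end as a circle.

The following facts are standard; see \cite[Chapter 8]{Diestel}.

\begin{lem}\label{basic}
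\begin{enumerate}
\item A connected subgraph with an end $\omega$ in its closure includes a ray in $\omega$, starting at any prescribed vertex of the subgraph.
\item Let $b\se E$. If an arc contains no edge of $b$ and no end in $\cl b$, then its vertices lie in a single component of $G-b$.
\item Every connected locally finite graph has a spanning tree all of whose fundamental cuts are finite.
\end{enumerate}
\end{lem}

Here (1) follows from the Star-Comb Lemma, and for (3) one can take a normal spanning tree. For (2), note that each end outside $\cl b$ has a region around it containing no edge of $b$, so the component is locally constant along the arc.

\begin{lem}\label{tube}
Let $A$ be an arc from a vertex to an end $\omega$, and let $K\se V\cup\Omega$ be closed with $K\cap A\se\{\omega\}$. Then there is a set $T\se V$ containing the vertices of $A$ such that $G[T]$ is connected, $\cl T\cap K\se\{\omega\}$, and no end other than $\omega$ lies in $\cl{\delta(T)}$.
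\end{lem}

We call such a set $T$ a \emph{tube} around $A$ avoiding $K$.

\begin{proof}
Let $V=U_0\supseteq U_1\supseteq\cdots$ be regions whose closures form a neighbourhood base of $\omega$. For each $n$, the ends on $A$ in $\cl{U_n}\sm\cl{U_{n+1}}$ form a compact set. Cover this set by the closures of finitely many regions, each of which is around an end on $A$, is included in $U_n$, and has closure avoiding $K+\omega$. Let $T$ consist of the vertices of $A$ and of all the chosen regions.

Each $U_n$ includes all but finitely many of the chosen regions. So every end other than $\omega$ in $\cl T$ lies in the closure of a chosen region. This gives the last two assertions. By Lemma~\ref{basic}(2), applied to the set of edges not in $G[T]$, any two vertices of $A$ lie in the same component of $G[T]$. Every chosen region meets $A$, so $G[T]$ is connected.
\end{proof}

\section{Windings}\label{windings}

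We begin by extending the definition of windings from rays to arcs. Two arcs, each leading from a vertex to the same end $\omega$, are \emph{parallel} if they have nontrivial final segments which meet only in $\omega$. For rays this is the notion from the Introduction. In particular, an arc to $\omega$ is parallel to any ray in $\omega$ with which it shares no vertex.

\begin{lem}\label{welldef}
Let $A$ and $A'$ be parallel arcs. Then $A$ is parallel to some ray, and all rays parallel to $A$ lie in a single winding $[A]$. Moreover, $[A]=[A']$.
\end{lem}

\begin{proof}
Passing to final segments, we may assume that $A\cap A'=\{\omega\}$. Take a tube $T$ around $A$ avoiding the vertices and ends of $A'$, and then a tube $T'$ around $A'$ avoiding $\cl T$. By Lemma~\ref{basic}(1) there are rays $R$ in $G[T]$ and $R'$ in $G[T']$ belonging to $\omega$. Then $R'$ is parallel to $A$, $R$ is parallel to $A'$, and $R$ is parallel to $R'$.

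Now let $R_1$ and $R_2$ be any rays parallel to $A$. Some final segment of $A$ has a tube avoiding tails of both, and this tube includes a ray parallel to both. So $R_1$ and $R_2$ lie in the same winding. Thus $[A]$ and $[A']$ are well defined. They contain $R'$ and $R$ respectively, so they are equal.
\end{proof}

The winding $[A]$ is unchanged if we pass to a final segment of $A$. If $A$ is a ray, it is the winding containing $A$.

\begin{dfn}
Let $\omega$ be an end lying on a circle $A$, or in the interior of an arc $A$. The two sides of $\omega$ in $A$ give parallel arcs to $\omega$. Their common winding is the \emph{winding $[A]_\omega$ of $A$ at $\omega$}.

Let $b$ be a bond, and let $\omega$ be an end in $\cl b$. Both sides of $b$ are connected and have $\omega$ in their closure, so both include rays in $\omega$. Rays on opposite sides are parallel, so all these rays lie in one winding. This is the \emph{winding $[b]_\omega$ of $b$ at $\omega$}.
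\end{dfn}

Note that the winding of a circle or arc at $\omega$ is determined by either one of the two sides. Note also that if $\omega\in\cl b$, and $A$ is an arc to $\omega$ whose vertices all lie on one side of $b$, then
\begin{equation}\label{side}
[A]=[b]_\omega,
\end{equation}
because $A$ is parallel to a ray on the other side.

\begin{lem}\label{cross}
Let $b$ be a bond with sides $X$ and $Y$. Let $A$ be an arc from a vertex in $X$ to a vertex in $Y$ which contains no edge of $b$. Then there is an end $\omega\in A\cap\cl b$ with $[A]_\omega=[b]_\omega$.
\end{lem}

\begin{proof}
Consider the first point of $A$ in $\cl Y$. If it were a vertex, the edge before it would be in $b$. So it is an end $\omega$, and all earlier vertices are in $X$. Every region around $\omega$ meets both $X$ and $Y$, so contains an edge of $b$. Hence $\omega\in\cl b$, and we can apply (\ref{side}) to the initial segment of $A$ ending at $\omega$.
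\end{proof}

Fix a set $\Phi$ of windings. A \emph{$\Phi$-arc} is an arc whose windings at all the ends in its interior are in $\Phi$. By Lemma~\ref{cross}, a $\Phi$-arc containing no edge of a given $\Phi\ct$-bond has all its vertices on one side of that bond. This gives the following.

\begin{cor}\label{O1}
No $\Phi$-circle meets a $\Phi\ct$-bond in exactly one edge. \qed
\end{cor}

For $P\se E$ and vertices $x$ and $y$, we write $x\approx_P y$ if there is a $\Phi$-arc in $P$ from $x$ to $y$. If $e=uv$ is not in $P$, then $u\approx_P v$ says precisely that $P+e$ includes a $\Phi$-circle through $e$.

\begin{lem}\label{glue}
Let $A$ and $A'$ be $\Phi$-arcs between vertices, with $A$ starting at $x$ and $A'$ ending at $z$. If they meet, then $A\cup A'$ includes a $\Phi$-arc from $x$ to $z$. In particular, $\approx_P$ is an equivalence relation.
\end{lem}

\begin{proof}
Let $p$ be the first point of $A$ on $A'$, and consider the arc $xAp\cup pA'z$. At each of its ends, including $p$ if that is an end, it shares a side with $A$ or with $A'$. So all its windings are in $\Phi$.
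\end{proof}

\section{$G$-matroids are $\Phi$-matroids}\label{sec:main}

The first part of the proof uses only the finite circuits and cocircuits. Call a matroid on $E$ a \emph{weak $G$-matroid} if every finite cycle is a circuit and every finite bond is a cocircuit.

Every $G$-matroid is a weak $G$-matroid. Indeed, a finite cycle meets no bond in exactly one edge. So by Lemma~\ref{scrawl}(1) it includes a circuit, which is a circle and hence the whole cycle. Dually, a finite bond meets no circle in exactly one edge, and so is a cocircuit.

Until further notice, let $N$ be a weak $G$-matroid. No circuit of $N$ meets a finite cut in exactly one edge. In particular, a circuit has no vertex of degree~1.

\begin{lem}\label{reroute}
Let $o$ be a circuit of $N$, let $e\in o$, and let $P\se E-e$. Suppose that the endvertices of each edge of $o-e$ are joined by a finite path in $P$. Then $P+e$ includes a circuit through $e$.
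\end{lem}

\begin{proof}
Since finite cycles are circuits, $P$ spans $o-e$, which spans $e$.
\end{proof}

Let $R$ and $R'$ be parallel rays. A double ray is \emph{along} $R$ and $R'$ if it shares a tail with each of them. Such double rays exist, since $G$ is connected. We say that $R$ and $R'$ are \emph{joined} if some double ray along them is a circuit of $N$.

\begin{lem}\label{shift}
Let $R_1$ and $R_2$ be rays parallel to a ray $R$. Suppose that there are infinitely many disjoint $R_1$--$R_2$ paths, possibly trivial, which avoid $R$. If $R_1$ and $R$ are joined, then every double ray along $R_2$ and $R$ is a circuit of $N$.
\end{lem}

\begin{proof}
Let $D_1$ be a double ray along $R_1$ and $R$ which is a circuit, and let $D_2$ be any double ray along $R_2$ and $R$. Pick an edge $e$ on a common tail of $D_1$, $D_2$ and $R$. For $i=1,2$, the graph $D_i-e$ consists of the same tail $R'$ of $R$ and a ray $R_i'$ sharing a tail with $R_i$. The rays $R_1'$ and $R_2'$ start at the same vertex.

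There are infinitely many disjoint $R_1'$--$R_2'$ paths avoiding $R'$. Together with $R_2'$ they form a tree $F_0$, which contains infinitely many vertices of $R_1'$. So each component of $R_1'-V(F_0)$ is a finite path. Attach each of these paths to $F_0$ by one edge of $R_1'$. The resulting tree $F$ avoids $R'$ and contains all vertices of $R_1'$, and every component of $F-V(R_2')$ is finite.

By Lemma~\ref{reroute}, applied to $D_1$, the tree $(F\cup R')+e$ includes a circuit. This circuit has no vertex of degree 1, so it is a union of double rays. The only double ray in that tree is $D_2$.
\end{proof}

Taking $R_1=R_2$, we see that every double ray along two joined rays is a circuit. Next we remove the assumption about paths.

\begin{lem}\label{allornone}
Let $R_1$ and $R_2$ be rays parallel to a ray $R$. If $R_1$ and $R$ are joined, then so are $R_2$ and $R$.
\end{lem}

\begin{proof}
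Passing to tails, we may assume that $R$ avoids $R_1$ and $R_2$. By Lemma~\ref{shift}, we may also assume that there is no infinite family of disjoint $R_1$--$R_2$ paths avoiding $R$. In particular $R_1\cap R_2$ is finite, so without loss of generality the three rays are disjoint.

As $R_1$ and $R_2$ belong to the same end, there are infinitely many disjoint $R_1$--$R_2$ paths. All but finitely many of them meet $R$. Their final segments give infinitely many disjoint $R$--$R_2$ paths avoiding $R_1$. So Lemma~\ref{shift}, with $R_1$ as the ray that is kept, shows that $R_2$ and $R_1$ are joined. Their initial segments give infinitely many disjoint $R_1$--$R$ paths avoiding $R_2$. So Lemma~\ref{shift}, now keeping $R_2$, shows that $R$ and $R_2$ are joined.
\end{proof}

Any two rays of a winding are linked by a finite sequence of rays in which consecutive ones are parallel. So by Lemmas~\ref{shift} and~\ref{allornone}, either all or none of the double rays with a given winding are circuits of $N$.

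\begin{dfn}
Let $\Phi(N)$ be the set of those windings whose double rays are circuits of $N$.
\end{dfn}

For the rest of this section, $N$ is a $G$-matroid and $\Phi=\Phi(N)$.

\begin{lem}\label{circuits}
Every circuit of $N$ is a $\Phi$-circle.
\end{lem}

\begin{proof}
Let $o$ be a circuit, $\omega$ an end on $o$, and $e=u_1u_2$ an edge of $o$. Then $o$ consists of $e$ and two arcs $A_i$ from $u_i$ to $\omega$. As in the proof of Lemma~\ref{welldef}, choose tubes $T_i$ around the $A_i$ whose closures meet only in $\omega$. Let $F_i$ be a spanning tree of $G[T_i]$ whose fundamental cuts in $G[T_i]$ are finite.

By Lemma~\ref{reroute} there is a circuit $o'$ through $e$ in $(F_1\cup F_2)+e$, and $o'$ is a circle. The closed sets $\cl{F_1}$ and $\cl{F_2}$ meet only in $\omega$. So $o'$ consists of $e$ and two arcs $A_i'\se\cl{F_i}$ from $u_i$ to $\omega$.

We claim that each $A_i'$ is a ray. Let $x$ be a vertex of $A_i'$, and let $f$ be an edge of the $u_i$--$x$ path in $F_i$. Let $Z$ be the vertex set of a component of $F_i-f$. All but finitely many edges of $\delta(Z)$ are in $\delta(T_i)$, so no end other than $\omega$ lies in $\cl{\delta(Z)}$. By Lemma~\ref{basic}(2), the arc $u_iA_i'x$ contains an edge of $\delta(Z)$, and this can only be $f$. Thus $u_iA_i'x$ includes the $u_i$--$x$ path in $F_i$, and so equals it. This proves the claim.

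Hence $o'$ is a double ray, and $[A_1']\in\Phi$. The ray $A_1'$ is parallel to $A_2$, so $[o]_\omega=[A_2]=[A_1']\in\Phi$.
\end{proof}

\begin{lem}\label{cocircuits}
Every cocircuit of $N$ is a $\Phi\ct$-bond.
\end{lem}

\begin{proof}
Let $b$ be a cocircuit, let $\omega$ be an end in $\cl b$, and let $xy\in b$. Since $b$ is a bond, there are rays in $\omega$ starting at $x$ and at $y$ which stay on their own sides of $b$. Together with $xy$ they form a double ray with winding $[b]_\omega$. It meets $b$ in exactly one edge, so it is not a circuit. Thus $[b]_\omega\notin\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Every $\Phi$-matroid is a $G$-matroid by definition. Conversely, let $N$ be a $G$-matroid and let $\Phi=\Phi(N)$. By Corollary~\ref{O1} and Lemmas~\ref{circuits} and~\ref{cocircuits}, we can apply Lemma~\ref{scrawl}(2) to the $\Phi$-circles and $\Phi\ct$-bonds. So each $\Phi$-circle includes a circuit. That circuit is a circle, so the two are equal. Dually, each $\Phi\ct$-bond is a cocircuit. Hence $N=M_\Phi(G)$.

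The set $\Phi$ is unique because every winding is the winding of some double ray, and that double ray is a $\Phi$-circle just when its winding is in $\Phi$.
\end{proof}

\begin{cor}\label{tame}
The matroid $M_\Phi(G)$ is tame if and only if $\Phi$ contains either all or none of the windings at each end. In that case it is a $\Psi$-matroid.
\end{cor}

\begin{proof}
If the condition holds, then $M_\Phi(G)$ is the $\Psi$-matroid for the set $\Psi$ of ends that have a winding in $\Phi$. No end lies in the closures of both a circuit and a cocircuit, so by compactness the matroid is tame.

Now let $\lambda\in\Phi$ and $\mu\notin\Phi$ be windings at the same end $\omega$. A double ray with winding $\mu$ is independent, so some cocircuit $b$ meets it in exactly one edge. By Lemma~\ref{cross} we have $\omega\in\cl b$ and $[b]_\omega=\mu$. A double ray with winding $\lambda$ is a circuit. By (\ref{side}), none of its tails lies on one side of $b$, so it meets $b$ in infinitely many edges.
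\end{proof}

\begin{cor}\label{minors}
Let $N$ be a $G$-matroid, let $F\se E$ be finite, and let $P\se E\sm F$. Then there is a finite $P'\se E\sm F$ with $(N/P)|F=(M_{FC}(G)/P')|F$.
\end{cor}

\begin{proof}
Write $N=M_\Phi(G)$. Let $W$ be the set of endvertices of edges in $F$, and let $W_1,\ldots,W_k$ be the classes of $\approx_P$ on $W$. For each $i$, let $K_i$ be a finite union of $\Phi$-arcs in $P$ joining one vertex of $W_i$ to each vertex of $W_i$. The $K_i$ are compact, and they are disjoint by Lemma~\ref{glue}.

Cover the ends in each $K_i$ by the closures of finitely many regions. Choose these so small that they avoid $W$, the other sets $K_j$, and the regions chosen for those sets. By Lemma~\ref{basic}(2), the edges of $K_i$ and of its regions include a finite tree containing $W_i$. These $k$ trees are disjoint and avoid $F$. Let $P'$ be the set of their edges.

Let $S\se F$ and $f\in F\sm S$. Then $P\cup S$ spans $f$ in $N$ just when the endvertices of $f$ are related by $\approx_{P\cup S}$. By Lemma~\ref{glue}, this happens just when they are connected in the graph obtained from $(W,S)$ by identifying each $W_i$ to a point. This is also the condition for $P'\cup S$ to span $f$ in $M_{FC}(G)$.
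\end{proof}

\section{Existence}\label{sec:exist}

In this section we prove Theorem~\ref{exist} by checking the axioms of Theorem~\ref{ortho} for the $\Phi$-circles and $\Phi\ct$-bonds. Let $\omega_1,\omega_2,\ldots$ list the ends that have a winding in $\Phi$, with repetitions if necessary. We may assume that there is such an end, since $M_\emptyset(G)=M_{FC}(G)$. Axiom (O1) is Corollary~\ref{O1}. For the others we need a way to obtain $\Phi$-arcs as limits.

\begin{lem}\label{limit}
Let $P\se E$, let $u$ be a vertex, and let $\omega$ be an end in the closure of the $\approx_P$-class of $u$. Then there is a $\Phi$-arc in $P$ from $u$ to $\omega$.
\end{lem}

\begin{proof}
Let $U_1\supseteq U_2\supseteq\cdots$ be regions avoiding $u$ whose closures form a neighbourhood base of $\omega$. For each $m$ choose a $\Phi$-arc $A_m$ in $P$ from $u$ to a vertex of $U_m$. We may assume that no $A_m$ contains $\omega$, since otherwise an initial segment of it will do.

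For $n\le m$, consider the vertex at which $A_m$ last enters $U_n$. For each $n$ there are only finitely many possibilities. By K\"onig's Infinity Lemma we obtain vertices $u=x_0,x_1,\ldots$ and $\Phi$-arcs $B_n$ in $P$ from $x_n$ to $x_{n+1}$. These arcs avoid $\omega$, and for $n\ge1$ the vertices of $B_n$ lie in $U_n$. So each $B_n$ meets only finitely many of the others.

Put $n_0=0$ and $p_0=u$. Given $p_j\in B_{n_j}$, let $n_{j+1}$ be maximal such that $B_{n_{j+1}}$ meets the final segment of $B_{n_j}$ starting at $p_j$. Let $p_{j+1}$ be the first point of that segment on $B_{n_{j+1}}$. Then $n_{j+1}>n_j$, and the pieces $p_jB_{n_j}p_{j+1}$ together with $\omega$ form an arc. At each end in its interior, this arc shares a side with some $B_n$. So it is a $\Phi$-arc.
\end{proof}

\begin{lem}\label{O2}
Axiom {\rm(O2)} holds.
\end{lem}

\begin{proof}
Let $e=uv$ and $P\se E-e$ be such that $u\not\approx_P v$. We define sets $P=P_0\se P_1\se\cdots$ with $u\not\approx_{P_n}v$. If there is a region $U$ around $\omega_n$ such that adding the edges of $G[U]$ to $P_{n-1}$ preserves this property, let $P_n$ be the result. Otherwise let $P_n=P_{n-1}$, and call step $n$ \emph{blocked}.

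Let $S$ be the vertex set of the component of $u$ in the graph $(V,\bigcup_nP_n)$. Each vertex of $S$ is related to $u$ by $\approx_{P_m}$ for all large $m$. So no vertex of $S$ is related to $v$ by any $\approx_{P_n}$. Let $T$ be the vertex set of the component of $G-S$ containing $v$. Then $b=\delta(T)$ is a bond containing $e$. All its edges have an endvertex in $S$, so it avoids $\bigcup_nP_n$.

Suppose for a contradiction that $[b]_\omega\in\Phi$ for some end $\omega\in\cl b$. Then $\omega=\omega_n$ for some $n$, and step $n$ is blocked. So for every region $U$ around $\omega$ there is a $\Phi$-arc from $u$ to $v$ in $P_n\cup E(G[U])$, and this arc must meet $U$. Hence the $\approx_{P_n}$-classes of $u$ and of $v$ both meet $U$.

By Lemma~\ref{limit} there are $\Phi$-arcs $A$ from $u$ to $\omega$ and $B$ from $v$ to $\omega$ in $P_n$. By Lemma~\ref{glue} they meet only in $\omega$. The graph $G[S]$ includes a ray $R$ in $\omega$, and $B$ has no vertex in $S$. So $[B]=[R]=[b]_\omega\in\Phi$. But then $A\cup B$ is a $\Phi$-arc in $P_n$ from $u$ to $v$, which is the desired contradiction.
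\end{proof}

In (O3) and (O3$^*$) we may assume that $e\notin X$, since replacing $X$ with $X-e$ does not change the assertion.

\begin{lem}
Axiom {\rm(O3)} holds.
\end{lem}

\begin{proof}
Let $o$ be a $\Phi$-circle through $e=uv$, and let $X\se E-e$. Put $Z_0=o\sm(X+e)$, and call $Z\se Z_0$ \emph{good} if $u\approx_{X\cup Z}v$. We need a minimal good set.

Enumerate $E$ as $f_1,f_2,\ldots$. We obtain a good set $Z_n$ from $Z_{n-1}$ in two stages. First we remove $f_n$, if the result is good. Then we remove all edges of $G[U]$ for some region $U$ around $\omega_n$, if this can be done so that the result is good. No proper subset of $Z=\bigcap_nZ_n$ is good, so it suffices to show that $Z$ is.

Suppose not. By (O2) there is a $\Phi\ct$-bond $b$ through $e$ avoiding $X\cup Z$. By (O1) it meets every $Z_m$. So the compact set $K=\bigcap_m\cl{b\cap Z_m}$ is nonempty. Each edge lies in only finitely many of the sets $b\cap Z_m$, so $K$ consists of ends. These lie on $o$, so they are among the $\omega_n$. Being countable and compact, $K$ has an isolated point $\omega=\omega_n$. As $\omega\in\cl{Z_n}$, the second removal was impossible at step $n$. Writing $P=X\cup Z_n$, we deduce that
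\begin{equation}\label{through}
\text{every $\Phi$-arc in $P$ from $u$ to $v$ contains $\omega$.}
\end{equation}

Fix a region $U$ with $u\notin U$ and $\cl U\cap K=\{\omega\}$, and let $U'\se U$ be any region around $\omega$. The compact set $\cl U\sm\cl{U'}$ avoids $K$. So for some $m\ge n$, no edge of $b\cap Z_m$ has an endvertex in $U\sm U'$. Take a $\Phi$-arc in $X\cup Z_m$ from $u$ to $v$, and let $x$ be the vertex at which it last enters $U$ before reaching $\omega$. From $x$ until it next reaches $U'$, this arc uses no edge of $b$. Thus the $\approx_{P\sm b}$-class of $x$ meets $U'$, and $x$ is joined to $u$ by a $\Phi$-arc in $P$ avoiding $\omega$.

There are only finitely many candidates for $x$, so one of them serves for arbitrarily small $U'$. For this $x$, Lemma~\ref{limit} gives a $\Phi$-arc $B$ in $P\sm b$ from $x$ to $\omega$. Its vertices lie on one side of $b$, so $[B]=[b]_\omega\notin\Phi$ by (\ref{side}).

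Now let $A$ be a $\Phi$-arc in $P$ from $u$ to $v$. If $B$ met $\omega Av$ in a point other than $\omega$, then Lemma~\ref{glue} would give an arc contradicting (\ref{through}). So $B$ is parallel to $vA\omega$, and $[B]=[A]_\omega\in\Phi$. This is a contradiction.
\end{proof}

\begin{lem}
Axiom {\rm(O3$^*$)} holds.
\end{lem}

\begin{proof}
Let $b$ be a $\Phi\ct$-bond through $e=uv$, let $X\se E-e$, and put $H=E\sm(X+e)$. Let $K$ be the $\approx_{H\sm b}$-class of $u$. It lies on one side of $b$, so $v\notin K$. Let $H'$ be the set of edges of $H$ with no endvertex in $K$, and let $L$ be the $\approx_{H'}$-class of $v$. Then $L$ is disjoint from $K$. Let $d$ be the set of edges of $H$ between $K$ and $L$. By the definition of $K$ we have $d\se b$.

We claim that $u\not\approx_{H\sm d}v$. Suppose that $A$ is a $\Phi$-arc in $H\sm d$ from $v$ to $u$, and consider its first point in $\cl K$. All earlier vertices lie in $L$. Since $A$ avoids $d$, this point is an end $\omega$. By Lemma~\ref{limit} there is a $\Phi$-arc $B$ in $H\sm b$ from $u$ to $\omega$. Its vertices lie in $K$, so it meets $vA\omega$ only in $\omega$. Hence $[B]=[A]_\omega\in\Phi$, and (\ref{side}) shows that $\omega\notin\cl b$. So there is a vertex $y$ before $\omega$ on $A$ such that $yA\omega$ avoids $b$. Then $B\cup yA\omega$ is a $\Phi$-arc in $H\sm b$, so $y\in K$. This contradiction proves the claim.

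By (O2) there is a $\Phi\ct$-bond $b'$ with $e\in b'\se(X\cup d)+e$. For each $f\in d$ we have $u\approx_{(H\sm d)+f}v$, so by (O1) every such bond includes $d$. Thus $b'\sm X=d+e$ is minimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
The set $E$ is countable, and both the $\Phi$-circles and the $\Phi\ct$-bonds form antichains of nonempty sets. So $M_\Phi(G)$ exists by Theorem~\ref{ortho} and the lemmas above. The second assertion now follows from Theorem~\ref{main}.
\end{proof}

Combining this with Corollary~\ref{tame}, we see that a wild $G$-matroid exists if and only if some end of $G$ has more than one winding.

\begin{eg}\label{grid}
Let $G$ be the square grid $\mathbb Z^2$. For a ray $R$ avoiding the origin, let $w_R(n)$ be the angle, measured in full turns, that $R$ sweeps about the origin before it first reaches $\ell^\infty$-norm $n$. Two disjoint arcs crossing an annulus sweep angles that differ by less than one turn. So $w_R-w_{R'}$ is bounded whenever $R$ and $R'$ are parallel, and hence whenever they lie in the same winding.

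Given $0<\alpha<1/2$, put $n_i=\lceil i/(2\alpha)\rceil$ for $i\ge1$. Let $Z_i$ be the path running in straight segments through
\[
(n_i,-n_i),\quad(n_i,n_i),\quad(-n_i,n_i),\quad(-n_i,-n_{i+2}),\quad(n_{i+2},-n_{i+2}).
\]
The $Z_i$ with $i$ odd and those with $i$ even form two disjoint rays, and both satisfy $w_R(n)/n\to\alpha$. So the single end of the grid has $2^{\aleph_0}$ windings. There are therefore $2^{2^{\aleph_0}}$ $G$-matroids, of which exactly two are tame.
\end{eg}

\section{Weak $G$-matroids}\label{sec:thin}

The aim of this section is to prove Theorem~\ref{thin}. We assume throughout that $G$ has countably many ends, all thin. Thus every nonempty closed set of ends has an isolated point. Let $N$ be a weak $G$-matroid, and let $\Phi=\Phi(N)$.

\begin{lem}\label{beta}
No cocircuit of $N$ meets a $\Phi$-circle in exactly one edge.
\end{lem}

\begin{proof}
Suppose that some cocircuit meets a $\Phi$-circle $o$ only in $e$. Then $o-e$ does not span $e$. We first find such a cocircuit whose closure has all its ends on $o$.

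Exhaust $V$ by an increasing sequence of finite sets $S_n$. Among the components of the graphs $G-S_n$ which avoid $o$, consider the maximal ones. Their vertex sets $U_i$ are disjoint regions, and every end not on $o$ lies in some $\cl{U_i}$. Let $F_i$ be a spanning tree of $G[U_i]$ with finite fundamental cuts, and let $P$ consist of $o$ and the edges of all the $F_i$. Each edge of an $F_i$ lies in a finite cut of $G$ containing no other edge of $P$. So every circuit in $P$ is included in $o$, and hence there is a cocircuit $b$ with $b\cap P=\{e\}$.

Call the components of $G-b$ \emph{parts}. Since finite cycles are circuits, every edge of $b$ joins two different parts. Thus $b$ contains no edge of any $G[U_i]$, and all ends in $\cl b$ lie on $o$. Moreover $b$ is infinite, since otherwise Lemma~\ref{basic}(2), applied to $o-e$, would place both endvertices of $e$ in one part.

Choose an end $\omega\in\cl b$ and a region $U$ around it such that $\omega$ is the only end in $\cl b\cap\cl U$. A part $X$ with $\omega\notin\cl X$ meets only finitely many edges of $b$ in $G[U]$. Such a part cannot be included in $U$, for then $\delta(X)$ would be finite and would include a cocircuit properly contained in $b$. So if it meets $U$, it contains an edge of $\delta(U)$, and there are only finitely many parts like this.

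Since $G[U]$ contains infinitely many edges of $b$, one of them must join two parts which both have $\omega$ in their closure. Extend this edge to a double ray $D$ with one tail in each of these parts, both tails belonging to $\omega$. Then $|D\cap b|=1$, so $[D]_\omega\notin\Phi$.

Finally, take a subarc $A$ of $o-e$ from a vertex to $\omega$, all of whose vertices are in $U$. By Lemma~\ref{basic}(2) these vertices lie in a single part. So $A$ is parallel to one of the tails of $D$, and $[o]_\omega=[D]_\omega\notin\Phi$. This is a contradiction.
\end{proof}

\begin{lem}\label{alpha}
No circuit of $N$ meets a $\Phi\ct$-bond in exactly one edge.
\end{lem}

\begin{proof}
Suppose that some circuit meets a $\Phi\ct$-bond $b$ only in $e$. Let $X$ and $Y$ be the sides of $b$, and let $F_X$ and $F_Y$ be spanning trees of $G[X]$ and $G[Y]$ with finite fundamental cuts. By Lemma~\ref{reroute} there is a circuit $o$ in the tree $(F_X\cup F_Y)+e$. It has no vertex of degree 1, so it is infinite.

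Choose an end $\omega\in\cl o$ and a region $U$ around it such that $\omega$ is the only end in $\cl o\cap\cl U$. All rays of the forest $o\cap G[U]$ belong to the thin end $\omega$, so this forest has only finitely many ends. Only finitely many of its vertices have degree 1. Hence, apart from finitely many edges, it consists of disjoint rays $R_1,\ldots,R_k$, where $k\ge1$. We will show that $k\ge2$ and that one of these rays has its winding in $\Phi$.

Call two of the rays \emph{adjacent} if there are infinitely many disjoint paths between them avoiding all the others. Since the rays belong to one end, this defines a connected graph on $\{R_1,\ldots,R_k\}$. Renumber so that deleting $R_1$ does not disconnect this graph. Let $H$ be the union of $R_2,\ldots,R_k$ with one such family of paths for each adjacent pair among them. Then $H$ avoids $R_1$. If we delete finitely many edges from $H$, all but finitely many of its vertices remain in one component.

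Let $S$ be a finite connected subgraph of $G$ which meets each $R_i$, includes $\delta(U)$, and contains the edges of $o\cap G[U]$ that are on no $R_i$. Pick an edge $f$ of $R_1$ beyond all the vertices of $S$ on $R_1$. Let $r$ be the endvertex of $f$ that comes first on $R_1$, and let $R_1'$ be the tail after $f$. Let $H^+$ be the union of $G-U$, $H$, $S$ and the initial segment of $R_1$ up to $r$. Then $H^+$ is connected and avoids $R_1'$, and it contains all edges of $o-f$ that are not on $R_1'$. All but finitely many of its vertices in $U$ belong to $H$.

Let $F$ be a spanning tree of $H^+$ with finite fundamental cuts. By Lemma~\ref{reroute} there is a circuit $o'$ through $f$ in $(F\cup R_1')+f$. If $k\ge2$, let $R$ be a ray of $F$ that starts at $r$ and belongs to $\omega$. If $k=1$, let $R$ be the single vertex $r$.

Let $g$ be an edge of $F$ not on $R$, and let $Z$ be the vertex set of the component of $F-g$ avoiding $r$. Then $Z$ avoids $R$, and only finitely many edges of $H^+$ leave $Z$. If $k\ge2$ then $R$ contains infinitely many vertices of $H$, so $Z$ contains only finitely many. If $k=1$ then $H$ is empty. In both cases $Z\cap U$ is finite, and therefore the cut $\delta(Z)$ of $G$ is finite. It meets $(F\cup R_1')+f$ only in $g$, so $g\notin o'$.

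Thus $o'$ is included in $(R\cup R_1')+f$. As $o'$ has no vertex of degree 1, we have $k\ge2$ and $o'$ is this double ray. Hence $[R_1]\in\Phi$.

A tail of $R_1$ lies on one side of $b$, so (\ref{side}) implies that $\omega\notin\cl b$. Then some region around $\omega$ lies on one side of $b$, say in $X$. So $R_1$ and $R_2$ have tails in $F_X$ which are joined by infinitely many disjoint paths in $G[X]$. But some fundamental cut of $F_X$ separates these tails, and that cut is finite. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thin}]
Let $o$ be a circuit of $N$, and let $e\in o$. By Lemma~\ref{alpha}, no $\Phi\ct$-bond through $e$ avoids $o-e$. So by Lemma~\ref{O2} there is a $\Phi$-circle through $e$ included in $o$. Thus every circuit is a union of $\Phi$-circles. Dually, by Lemmas~\ref{beta} and~\ref{O2}, every cocircuit is a union of $\Phi\ct$-bonds. By Corollary~\ref{O1} and Lemma~\ref{scrawl}(2), the circuits of $N$ are circles and its cocircuits are bonds. So $N$ is a $G$-matroid, and Theorem~\ref{main} applies.
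\end{proof}

\section{Outlook}\label{outlook}

Theorem~\ref{main} holds for every locally finite graph, whereas Theorem~\ref{exist} has a countability assumption. For $\Psi$-matroids, that assumption can be replaced by Borelness~\cite{BCdet}. The rays of $G$ form a Polish space, so there is a natural analogue for windings.

\begin{oque}
Suppose that the union of the windings in $\Phi$ is a Borel set of rays. Must $M_\Phi(G)$ exist?
\end{oque}

The games of \cite{BCdet} do not apply directly. A play of such a game determines an end, but the winding of a circle at that end may also depend on what the circle does in branches that the play never enters.

We do not know whether the hypotheses on the ends in Theorem~\ref{thin} are needed. Thinness was used only in Lemma~\ref{alpha}.

\begin{oque}
Is every weak $G$-matroid of a locally finite graph a $G$-matroid?
\end{oque}

By Corollary~\ref{minors}, a positive answer would also settle Problem 4.1 of \cite{OP} for the cycle matroids of locally finite graphs. That problem asks whether a matroid with the finite circuits and cocircuits of a twinned pair, in the sense of \cite[Section 6]{BC}, can have any new finite minors. For the graphs in Theorem~\ref{thin} we have shown that it cannot.

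\end{document}
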